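\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\zero{\mathbf{0}}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[A short proof of delocalization]{A short proof of delocalization for two-dimensional random surfaces with hard-core constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mi\l{}o\'s and Peled proved that random surfaces on the two-dimensional torus have at least logarithmic variance and maximum, for a class of potentials which need not be convex and may impose a hard constraint on the gradient. We give a short, self-contained proof of their full theorem. Their addition algorithm, together with its inverse and its Jacobian, is replaced by ordinary translations. We split the edge weight into the square of a smooth function and a remainder, freeze the edges which carry the remainder, and translate the surface by a distance function in which frozen edges have length zero. The same proof improves the small ball exponent from $2/3$ to $1$ and applies to every vertex.
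\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the fluctuations of a real-valued random surface over a two-dimensional lattice. For $n\ge2$ let $\T_n^2=(V,E)$ be the nearest-neighbor torus of side $2n$, with $V=\{-n+1,\ldots,n\}^2$. The graph distance from $\zero:=(0,0)$ to a vertex $v$ is $\|v\|_1=|v_1|+|v_2|$. Orient the edges arbitrarily and write $\nabla_e\psi:=\psi_y-\psi_x$ for $e=(x,y)$ and $\psi\in\R^V$. A \emph{potential} is an even measurable function $U:\R\to(-\infty,\infty]$, and its \emph{weight} is $w:=\exp(-U)$. The random surface $\varphi$ is the random element of $\R^V$ with law $p\,d\lambda$, where
\begin{equation}\label{eq:model}
 p(\psi):=\frac1Z\prod_{e\in E}w(\nabla_e\psi),\qquad
 d\lambda(\psi):=\delta_0(d\psi_\zero)\prod_{x\ne\zero}d\psi_x
\end{equation}
and $Z$ normalizes the total mass to one. We assume throughout that
\begin{equation}\label{eq:integrable}
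 \inf_x U(x)>-\infty\qquad\text{and}\qquad 0<\int w(x)\,dx<\infty.
\end{equation}
The law of $\varphi_v$ is symmetric, so $\var(\varphi_v)$ means $\E\varphi_v^2\in[0,\infty]$.

For the quadratic potential the variance at a distant vertex is of order $\log n$. Brascamp, Lieb and Lebowitz \cite{BLL} proved a lower bound of this order for several classes of smooth potentials, and the method of Ioffe, Shlosman and Velenik \cite{ISV} covers small bounded perturbations of potentials with bounded second derivative. Neither work treats the \emph{hammock potential}, which is $0$ on $[-1,1]$ and $\infty$ elsewhere. That case, posed as a problem in \cite{BLL,V}, was settled by Mi\l{}o\'s and Peled \cite{MP} under the following hypothesis:
\begin{equation}\label{eq:smooth}
 \text{for some $K\in(0,\infty]$,\quad $U\in C^2((-K,K))$ and $U(x)=\infty$ whenever $|x|>K$.}
\end{equation}
Our purpose is to give a simple proof of their theorem. We obtain it in a slightly stronger form.

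\begin{thm}\label{thm:main}
Let $U$ be a potential satisfying \eqref{eq:integrable} and \eqref{eq:smooth}. There are $C,c>0$, depending only on $U$, such that for every $n\ge2$ and every $v\in V\setminus\{\zero\}$,
\begin{alignat}{2}
 &\var(\varphi_v)\ge c\log(1+\|v\|_1),\label{eq:variance}\\
 &\P\Big(|\varphi_v|\le\delta\sqrt{\log(1+\|v\|_1)}\Big)\le C\delta,
 &&\delta\ge\frac1{\sqrt{\log(1+\|v\|_1)}},\label{eq:smallball}\\
 &\P\Big(|\varphi_v|\ge ct\sqrt{\log(1+\|v\|_1)}\Big)\ge\tfrac13\e^{-t^2},\qquad
 &&1\le t\le2\sqrt{\|v\|_1}.\label{eq:tail}
\end{alignat}
Moreover, for every $n\ge 2$,
\begin{equation}\label{eq:max}
 \P\Big(\max_{x\in V}|\varphi_x|\ge c\log n\Big)\ge\frac12.
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{MP}. There one assumes $\|v\|_1\ge(\log n)^2$, the bound in \eqref{eq:smallball} is $C\delta^{2/3}$, and \eqref{eq:tail} is stated with lower bound $c\,\e^{-Ct^2}$ for $1\le t\le(1+\sqrt{\|v\|_1})/(1+\log n)$.

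The proof belongs to the family of Mermin--Wagner arguments \cite{MW,DS}, in the two-sided form due to Pfister \cite{P} and Fr\"ohlich and Pfister \cite{FP}. Hard-core constraints were brought into this family by Richthammer \cite{R07}, who built a nonlinear, configuration-dependent substitute for a translation. Its lattice version is the addition algorithm of \cite{MP}, used again in \cite{KP}. We return instead to an older idea, developed for potentials without a hard core in the shifted variable. Ioffe, Shlosman and Velenik \cite{ISV} expand the weight into a smooth part and a non-negative remainder, and leave unchanged the gradients on edges carrying the remainder. Richthammer \cite{R05} combines this expansion with Pfister's argument, using a deformation which is constant on the clusters of such edges. These two works are the closest precedents for Section~\ref{sec:shift}. What we add is a choice of the smooth part and of the deformation which makes the expansion work under a hard constraint.

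The other ingredient is the rarity of steep edges. This is the controlled gradients property of \cite{MP}, which we prove again by a compressed version of their argument, based on the reflection positivity method of \cite{FILS} (see also \cite{B}). The final deduction of Theorem~\ref{thm:main}, by summing over disjoint events, also follows the plan of \cite{MP}. None of these results is assumed below.

\subsection{Overview of the proof}

\subsubsection{Potentials with bounded second derivative}
If $U\in C^2(\R)$ and $U''$ is bounded above, then Taylor's formula gives, for all $\psi,\tau\in\R^V$,
\begin{equation}\label{eq:classical}
 \sqrt{p(\psi+\tau)\,p(\psi-\tau)}\ge\exp\Big(-C\sum_e(\nabla_e\tau)^2\Big)\,p(\psi).
\end{equation}
In two dimensions there is a function $\tau$ with $\tau(\zero)=0$, $\tau(v)=s$ and $\sum_e(\nabla_e\tau)^2\le Cs^2/\log(1+\|v\|_1)$. Moving $\varphi_v$ by $\sqrt{\log(1+\|v\|_1)}$ therefore costs only a constant factor in probability. Under a hard constraint \eqref{eq:classical} fails, as its left-hand side may vanish.

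\subsubsection{Potentials satisfying \eqref{eq:smooth}}
We write $w=f^2+b$, where $f$ is $C^2$ with compact support and $b\ge0$ is non-zero only at steep gradients. Expanding the product in \eqref{eq:model} gives $p=\sum_\omega p_\omega$, where $\omega$ is the set of \emph{frozen} edges, those which carry the factor $b$. Each term $p_\omega$ receives its own translation $\tau_\omega$, having zero gradient on $\omega$. As $\tau_\omega$ does not depend on the heights, there is no map to invert and no Jacobian.

Two choices make this work. First, the smooth part is a square, so the geometric mean in \eqref{eq:classical} produces the factor $f(x+y)f(x-y)=f(x)^2+O(y^2)$. Near the boundary of the support of $f$ the error is not small compared with $f(x)^2$, but it is small compared with the full weight $w(x)$. Second, $\tau_\omega$ is a shortest-path distance, in which frozen edges have length zero and every other edge $e$ has a prescribed length $h_e$. Then $|\nabla_e\tau_\omega|\le h_e$ for \emph{all} $\omega$, however large its clusters are. The sum over $\omega$ can thus be carried out edge by edge, which restores the weight $w$ and yields an analogue of \eqref{eq:classical}.

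It remains to see that $\tau_\omega(v)$ is large. This holds once half of the edges on each long path are not steep, which follows from the rarity of steep edges by a union bound.

\subsubsection{Reader's guide}
Section~\ref{sec:shift} constructs the translations. Section~\ref{sec:RP}, which is independent of it, shows that steep edges are rare. Section~\ref{sec:2d} combines the two into a single inequality, and Section~\ref{sec:main} derives all parts of Theorem~\ref{thm:main} from that inequality. Section~\ref{sec:discussion} contains further remarks.

\section{The shift and its properties}\label{sec:shift}

\subsection{The shift inequality}
Fix $L\in(0,K)$. The set of \emph{steep} edges of $\psi\in\R^V$ is
\[
 S(\psi):=\{e\in E\colon|\nabla_e\psi|>L\}.
\]
Given lengths $h:E\to[0,\infty)$, a set $\omega\subseteq E$ and a non-empty $W\subseteq V$, define
\[
 d_\omega(W,x):=\min\Big\{\sum_{e\in\Gamma\setminus\omega}h_e\colon\ \Gamma\text{ is a self-avoiding path from $x$ to $W$}\Big\}.
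\]
Enlarging $\omega$ can only decrease $d_\omega$.

\begin{prop}\label{prop:shift}
There is $\kappa\ge1$, depending only on $U$ and $L$, with the following property. Suppose that $\kappa h_e^2\le\frac12$ for all $e\in E$. Let $\zero\in W\subseteq V$, let $v\in V\setminus W$, and let $B$ be an event determined by $(\varphi_x)_{x\in W}$. Then for all $a,s\ge0$,
\begin{equation}\label{eq:shift}
 \P\Big(B,\ \big||\varphi_v|-s\big|\le a\Big)\ge
 \exp\Big(-2\kappa\sum_eh_e^2\Big)\,
 \P\Big(B,\ |\varphi_v|\le a,\ d_{S(\varphi)}(W,v)\ge s\Big).
\end{equation}
\end{prop}

The proof occupies the next two subsections.

\subsection{Description of the shift}
Choose a $C^2$ function $\chi:\R\to[0,1]$ which equals $1$ on $[-L,L]$ and vanishes outside a compact interval $I\subset(-K,K)$. Set
\[
 f:=\chi\sqrt w,\qquad b:=w-f^2.
\]
Both functions are non-negative and $b$ vanishes on $[-L,L]$. By \eqref{eq:smooth}, $f$ is a compactly supported $C^2$ function on $\R$. Hence $y\mapsto f(x+y)f(x-y)$ is an even function whose second derivative is bounded in absolute value by a constant $D$, uniformly in $x$. With $\kappa:=\max(1,D/\min_Iw)$ we have
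\begin{equation}\label{eq:taylor}
 f(x+y)f(x-y)\ge f(x)^2-\kappa y^2w(x),\qquad x,y\in\R.
\end{equation}
Indeed, for $x\in I$ this follows from Taylor's formula, while for $x\notin I$ the right-hand side is at most zero.

For $\omega\subseteq E$ define
\[
 p_\omega(\psi):=\frac1Z\prod_{e\in\omega}b(\nabla_e\psi)\prod_{e\notin\omega}f(\nabla_e\psi)^2,
 \qquad
 \tau_\omega(x):=\min\big(s,\,d_\omega(W,x)\big).
\]
Then $\sum_\omega p_\omega=p$. By the definition of $d_\omega$ and the triangle inequality,
\begin{equation}\label{eq:tau}
 \tau_\omega=0\text{ on }W,\qquad
 \nabla_e\tau_\omega=0\text{ for }e\in\omega,\qquad
 |\nabla_e\tau_\omega|\le h_e\text{ for }e\notin\omega.
\end{equation}

\subsection{The geometric average of the densities}\label{sec:average}
Put $g_e:=\max(f^2-\kappa h_e^2w,\,0)$. From \eqref{eq:taylor} and \eqref{eq:tau},
\begin{equation}\label{eq:geometric}
 \sqrt{p_\omega(\psi+\tau_\omega)\,p_\omega(\psi-\tau_\omega)}\ \ge\
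 q_\omega(\psi):=\frac1Z\prod_{e\in\omega}b(\nabla_e\psi)\prod_{e\notin\omega}g_e(\nabla_e\psi).
\end{equation}
The functions $g_e$ do not depend on $\omega$, and $b+g_e\ge(1-\kappa h_e^2)w$. Since $1-x\ge\e^{-2x}$ on $[0,\frac12]$,
\begin{equation}\label{eq:resum}
 \sum_\omega q_\omega(\psi)=\frac1Z\prod_{e\in E}(b+g_e)(\nabla_e\psi)
 \ge\exp\Big(-2\kappa\sum_eh_e^2\Big)\,p(\psi).
\end{equation}

Let $A'$ and $A$ be the events on the left and on the right of \eqref{eq:shift}, respectively, viewed as subsets of $\R^V$. Suppose that $\psi\in A$ and $q_\omega(\psi)>0$. Since $b$ vanishes on $[-L,L]$ we have $\omega\subseteq S(\psi)$. Thus $d_\omega(W,v)\ge s$, so $\tau_\omega(v)=s$. As $\tau_\omega$ vanishes on $W$ and $\big||\psi_v\pm s|-s\big|\le|\psi_v|\le a$, both $\psi+\tau_\omega$ and $\psi-\tau_\omega$ lie in $A'$. By \eqref{eq:geometric} and the arithmetic-geometric mean inequality we conclude that, for all $\psi$ and $\omega$,
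\[
 (\mathbf 1_Aq_\omega)(\psi)\le
 \tfrac12(\mathbf 1_{A'}p_\omega)(\psi+\tau_\omega)+\tfrac12(\mathbf 1_{A'}p_\omega)(\psi-\tau_\omega).
\]
For fixed $\omega$, the translations by $\pm\tau_\omega$ preserve $\lambda$, because $\tau_\omega(\zero)=0$. Therefore
\begin{equation}\label{eq:integrated}
 \int_Aq_\omega\,d\lambda\le\int_{A'}p_\omega\,d\lambda.
\end{equation}
Summing over $\omega$ and using \eqref{eq:resum} proves Proposition~\ref{prop:shift}.\qed

\section{Reflection positivity and steep edges}\label{sec:RP}

For $F\subseteq E$ write $\pi(F):=\P(F\subseteq S(\varphi))$.

\begin{prop}\label{prop:rare}
For every $\eps>0$ there is $L\in(0,K)$, depending only on $U$ and $\eps$, such that $\pi(F)\le\eps^{|F|}$ for all $n\ge2$ and all $F\subseteq E$.
\end{prop}

We first bound $\pi(F)$ when $F$ is a large forest, and then reduce to that case by reflections.

\subsection{Forests}
Let $N:=|V|=4n^2$, so that $|E|=2N$, and set
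\[
 M:=\max\Big(1,\ \sup w,\ \int w\Big),\qquad \eta:=\int_{|x|>L}w(x)\,dx.
\]
By \eqref{eq:integrable} and \eqref{eq:smooth}, $M<\infty$ and $\eta\to0$ as $L\uparrow K$. Let $F$ be a forest and extend it to a spanning tree. The gradients on the tree edges are coordinates in which $\lambda$ is Lebesgue measure. Bounding $w$ by $M$ on the remaining edges gives
\[
 \int\mathbf 1_{\{F\subseteq S(\psi)\}}\prod_{e\in E}w(\nabla_e\psi)\,d\lambda(\psi)\le M^{2N}\eta^{|F|}.
\]
The case $F=\emptyset$ shows that $Z<\infty$. For a lower bound let $r:=\min(1,K/2)$. Restricting all heights to $[0,r]$ gives $Z\ge r^N(\min_{[-r,r]}w)^{2N}>0$. Thus the model is well defined and, with $C_1$ depending only on $U$,
\begin{equation}\label{eq:forest}
 \pi(F)\le C_1^N\eta^{|F|}\qquad\text{for every forest }F.
\end{equation}

\subsection{Reflection positivity}
Let $\theta$ be the reflection $(x_1,x_2)\mapsto(2j-x_1,x_2)$ of the torus, for an integer $j$, or its analogue in the second coordinate. Its set $\Lambda$ of fixed vertices consists of two opposite lines. These cut the torus into two halves, both taken to include $\Lambda$, which are exchanged by $\theta$. Let $E_1,E_2$ be the edge sets of the halves, and for $F\subseteq E$ put
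\[
 F_i:=(F\cap E_i)\cup\theta(F\cap E_i),\qquad i=1,2.
\]
We claim that
\begin{equation}\label{eq:RP}
 |F_1|+|F_2|=2|F|\qquad\text{and}\qquad\pi(F)^2\le\pi(F_1)\,\pi(F_2).
\end{equation}
An edge of $F$ with both endpoints in $\Lambda$ contributes one edge to each $F_i$. Any other edge of $F$ contributes two edges to one of them. This gives the identity.

For the inequality, note that the law of the gradients does not depend on which vertex is pinned to zero, so we may pin a vertex of $\Lambda$ instead of $\zero$. Given the heights on $\Lambda$, the two halves are then independent and, as $w$ is even, mirror images of each other in law. Let $Y_i$ be the conditional probability that all edges of $F\cap E_i$ are steep. Then $\pi(F)=\E(Y_1Y_2)$ and $\pi(F_i)=\E(Y_i^2)$, and the Cauchy--Schwarz inequality gives the claim.

\subsection{Proof of Proposition~\ref{prop:rare}}
Let $\gamma:=\max_{F\ne\emptyset}\pi(F)^{1/|F|}\le 1$, so that $\pi(F)\le\gamma^{|F|}$ for all $F$. We must make $\gamma\le\eps$, and may assume $\gamma>0$. Call $F$ \emph{tight} if $\pi(F)=\gamma^{|F|}$. A non-empty tight set exists. If $F$ is tight then so are $F_1$ and $F_2$, since \eqref{eq:RP} gives
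\[
 \gamma^{2|F|}\le\pi(F_1)\,\pi(F_2)\le\gamma^{|F_1|}\gamma^{|F_2|}=\gamma^{2|F|}.
\]

Say that $F$ \emph{covers} a face (a unit square of the torus) if it contains one of the four edges of that face. Choose a tight set $F$ and a rectangle of faces, all covered by $F$, such that the rectangle has the largest possible area. This rectangle is the whole torus. Otherwise one of its sides, say its width, equals some $k<2n$. Reflect in the line containing its left side, with $E_1$ the half to the right of that line. The first $\min(k,n)$ columns of the rectangle lie in this half, so the tight set $F_1$ covers them and their mirror images. These form a rectangle of the same height and of width $\min(2k,2n)>k$, a contradiction.

So $F$ covers every face. The $N/4$ faces whose lower left corner has even coordinates are vertex-disjoint. Choosing one edge of $F$ from each gives a forest $F'\subseteq F$ with $N/4$ edges. By \eqref{eq:forest},
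\[
 \gamma^{2N}\le\gamma^{|F|}=\pi(F)\le\pi(F')\le C_1^N\eta^{N/4}.
\]
Hence $\gamma\le C_1^{1/2}\eta^{1/8}$. This bound does not depend on $n$ and tends to zero as $L\uparrow K$.\qed

\section{Lower bound for fluctuations in two dimensions}\label{sec:2d}

Fix $L$ as given by Proposition~\ref{prop:rare} for $\eps=2^{-10}$. Let $\kappa$ be the corresponding constant of Proposition~\ref{prop:shift}, and set $c_0:=1/(32\sqrt\kappa)$. These constants depend only on $U$.

\begin{prop}\label{prop:key}
Let $R\ge1$ be an integer and $\ell:=\log(1+R)$. Let $\zero\in W\subseteq V$, let $v$ be a vertex at graph distance at least $R$ from $W$, and let $B$ be an event determined by $(\varphi_x)_{x\in W}$. Then for $a\ge0$ and $0\le s\le4c_0\ell\sqrt R$,
\begin{equation}\label{eq:key}
 \P\Big(B,\ \big||\varphi_v|-s\big|\le a\Big)\ge
 \exp\Big(-\frac{s^2}{c_0^2\ell}\Big)\Big[\P\big(B,\ |\varphi_v|\le a\big)-3^{-\sqrt R}\Big].
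\end{equation}
\end{prop}

\begin{proof}
\emph{The lengths.} Let $m:=\lceil\sqrt R\,\rceil\le R$. Define a non-increasing sequence by $\alpha_k:=1/\max(k,m)$ for $1\le k\le R$ and $\alpha_k:=0$ for $k>R$. Since $m+1\le\sqrt R+2\le\e\sqrt{R+1}$ and $1/k\le2\log(1+1/k)$,
\begin{equation}\label{eq:alpha}
 \sum_k\alpha_k\ge1+\log\frac{R+1}{m+1}\ge\frac\ell2,\qquad
 \sum_kk\alpha_k^2\le\sum_{k=1}^R\frac1k\le2\ell.
\end{equation}
Say that an edge has \emph{level} $k$ if its endpoint nearer to $v$ is at distance $k-1$ from $v$. There are at most $16k$ such edges, and we give them length $h_e:=4s\alpha_k/\ell$. Then $h_e\le16c_0$, so that $\kappa h_e^2\le\frac14$, and
\[
 2\kappa\sum_eh_e^2\le2\kappa\cdot\frac{16s^2}{\ell^2}\cdot32\ell=\frac{s^2}{c_0^2\ell}.
\]
By Proposition~\ref{prop:shift} it suffices to show that $\P(d_{S(\varphi)}(W,v)<s)\le3^{-\sqrt R}$.

\emph{The distance.} We count paths, as is customary in first-passage percolation \cite{K}. Let $G$ be the event that for every $k\ge m$, every self-avoiding path of $k$ edges starting at $v$ has at least $k/2$ edges which are not steep. There are at most $4^k$ such paths, each with $2^k$ subsets of edges, so Proposition~\ref{prop:rare} gives
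\[
 \P(G^c)\le\sum_{k\ge m}4^k\,2^k\,\big(2^{-10}\big)^{k/2}=\tfrac43\,4^{-m}\le3^{-m}\le3^{-\sqrt R}.
\]
Suppose that $G$ occurs, and consider a self-avoiding path from $v$ to $W$. It has at least $R$ edges. Its $k$-th edge has level at most $k$, and hence length at least $4s\alpha_k/\ell$. Let $\xi_k$ be the indicator that this edge is not steep. The differences $\alpha_k-\alpha_{k+1}$ are non-negative and vanish for $k<m$, so summation by parts and \eqref{eq:alpha} give
\[
 \sum_{k=1}^R\alpha_k\xi_k
 =\sum_{k=1}^R(\alpha_k-\alpha_{k+1})(\xi_1+\cdots+\xi_k)
 \ge\sum_{k=1}^R(\alpha_k-\alpha_{k+1})\frac k2
 =\frac12\sum_{k=1}^R\alpha_k\ge\frac\ell4.
\]
Thus $d_{S(\varphi)}(W,v)\ge s$ on $G$.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

\subsection{Fluctuation bounds}
Let $v\ne\zero$. We apply Proposition~\ref{prop:key} with $R=\|v\|_1$, $W=\{\zero\}$ and $B$ the full event. Since $\sqrt\ell\ge\frac12$, the value $s=c_0t\sqrt\ell$ is admissible for all $0\le t\le2\sqrt R$, and the exponential factor in \eqref{eq:key} is then $\e^{-t^2}$.

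Take such an $s$ and $a=s/2$, and write $\rho:=\P(|\varphi_v|\ge a)$. Then \eqref{eq:key} gives $\rho\ge\e^{-t^2}(1-\rho-\frac13)$, so that $\rho\ge\frac13\e^{-t^2}$. This is \eqref{eq:tail} with $c=c_0/2$. The case $t=1$ yields $\E\varphi_v^2\ge c_0^2\ell/(12\e)$, which is \eqref{eq:variance}.

Next take $a=\delta\sqrt\ell$ and $s=3ja$, for the integers $0\le j\le c_0/(3\delta)$. There are at least $c_0/(3\delta)$ such integers, and each corresponds to some $t\le1$. The events on the left of \eqref{eq:key} are disjoint for distinct $j$, so their probabilities sum to at most one. Hence
\[
 \P\big(|\varphi_v|\le\delta\sqrt\ell\big)\le\frac{3\e\delta}{c_0}+3^{-\sqrt R}.
\]
As $3^{-\sqrt R}\le1/\sqrt R\le1/\sqrt\ell\le\delta$, this proves \eqref{eq:smallball}.

\subsection{Maximum}
Suppose that $n\ge9$. Let $R:=\lfloor\sqrt n\rfloor\ge3$, so that $\ell=\log(1+R)\ge\frac12\log n$. The vertices of
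\[
 X:=\{(iR,jR)\colon i,j\in\{0,1,\ldots,R\}\}
\]
have coordinates in $[0,n]$, and are therefore at mutual distance at least $R$. For each $v\in X\setminus\{\zero\}$ apply Proposition~\ref{prop:key} with
\[
 s=c_0\ell,\qquad a=s/3,\qquad W=X\setminus\{v\},\qquad B=\{|\varphi_x|\le a\text{ for all }x\in W\}.
\]
On the event on the left of \eqref{eq:key}, $v$ is the only vertex of $X$ at which $|\varphi|$ exceeds $a$. These $R(R+2)$ events are thus disjoint. The exponential factor equals $1/(R+1)$, and the event on the right contains $\{\max_x|\varphi_x|\le a\}$. Summing over $v$ gives
\[
 \P\Big(\max_{x\in V}|\varphi_x|\le a\Big)\le\frac{R+1}{R(R+2)}+3^{-\sqrt R}\le\frac13+3^{-\sqrt3}<\frac12.
\]
Since $a\ge\frac16c_0\log n$, this proves \eqref{eq:max} for $n\ge9$. For each of the values $2\le n\le8$ the maximum is almost surely positive, so \eqref{eq:max} holds once $c$ is small enough. Decreasing $c$ preserves the other assertions, and Theorem~\ref{thm:main} follows.\qed

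\section{Discussion and open questions}\label{sec:discussion}

\textbf{Continuous potentials.} It is suggested in \cite[Section 6]{MP} that differentiability of $U$ should be unnecessary. A small change in our proof confirms this: Theorem~\ref{thm:main} holds when $C^2$ is replaced by continuity in \eqref{eq:smooth}.

Section~\ref{sec:RP} uses no derivatives, so we may choose $L$ by Proposition~\ref{prop:rare} with $\eps=2^{-11}$. By the Weierstrass theorem there is a polynomial $Q$, positive on $I$, with $(1-2^{-12})w\le Q^2\le w$ on $I$. Take $f:=\chi Q$ and $b:=w-f^2$. Then \eqref{eq:taylor}--\eqref{eq:resum} hold as before. Given $\varphi$, let $\Omega$ be a random set of edges which equals $\omega$ with probability proportional to $q_\omega(\varphi)$. For each $\omega$ with $d_\omega(W,v)\ge s$, inequality \eqref{eq:integrated} holds with $A=B\cap\{|\varphi_v|\le a\}$. Summing over these $\omega$ and using \eqref{eq:resum} gives \eqref{eq:shift} with $\Omega$ in place of $S(\varphi)$. Given $\varphi$, the edges belong to $\Omega$ independently, with probabilities $b/(b+g_e)\le2b/w$ evaluated at $\nabla_e\varphi$. This is at most $2^{-11}$ when $e$ is not steep, so
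\[
 \P(F\subseteq\Omega)\le\E\prod_{e\in F}\big(\mathbf 1_{\{e\in S(\varphi)\}}+2^{-11}\big)\le2^{-10|F|},\qquad F\subseteq E.
\]
Section~\ref{sec:2d} uses no other property of $S(\varphi)$, and the rest of the proof is unchanged.

\medskip
\textbf{Other graphs and boundary conditions.} Section~\ref{sec:shift} applies to any finite connected graph, and the symmetries of the torus enter only in Section~\ref{sec:RP}. For hard-core potentials which are non-decreasing on $[0,\infty)$, Cohen-Alloro and Peled \cite{CP} bound the probability of steep edges on all graphs of bounded degree, by means of a cluster algorithm. We do not know how to dispense with reflections for a general potential satisfying \eqref{eq:smooth}.

\medskip
\textbf{Upper bounds.} Our method gives only lower bounds on the fluctuations. Magazinov and Peled \cite{MaP} prove an upper bound matching \eqref{eq:variance} for convex potentials whose second derivative is positive almost everywhere on $\{U<\infty\}$. For the hammock potential on the triangular lattice, convergence to the Gaussian free field is announced in the preprint \cite{O}. We are not aware of an upper bound which covers general non-convex potentials with a hard core.

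\end{document}
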